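\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\Sm}{\mathcal{S}}

\begin{document}

\title{Homology spheres at infinity and triangulations of five-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular points of a nonpositively curved polyhedral homology four-manifold are cones on homology three-spheres. We prove that the oriented connected sum of these homology spheres is a homotopy invariant. As a consequence, a closed five-manifold assembled from triangulated pieces with orientable, nonpositively curved boundary is triangulable, whatever the gluing maps. This settles a special case of the triangulation problem for aspherical five-manifolds; the general case remains open.
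\end{abstract}

\maketitle

Which closed aspherical manifolds can be triangulated? Davis and Januszkiewicz \cite{DJ} used hyperbolization to find four-dimensional ones which cannot. After Manolescu \cite{Man} produced non-triangulable manifolds in all dimensions at least five, building on \cite{GS} and \cite{Mat}, Davis, Fowler and Lafont \cite{DFL} made the examples aspherical in all dimensions at least six. They left one case open.

\begin{question}\label{main}
Is there a closed aspherical five-manifold which cannot be triangulated?
\end{question}

We do not answer this question in general. We show that the answer is negative for the manifolds assembled from hyperbolized pieces with orientable boundary. The examples of \cite{DFL} are unions of two triangulated aspherical pieces, glued by a homeomorphism of their boundaries. The two boundary triangulations determine different classes with coefficients in the homology cobordism group $\Theta$, and this mismatch obstructs a global triangulation. Our main observation is that in dimension four nonpositive curvature leaves no room for a mismatch.

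Throughout, \textit{homology manifold} means polyhedral homology manifold. We call one \textit{nonpositively curved} if it has a locally $\mathrm{CAT}(0)$ piecewise Euclidean metric compatible with its polyhedral structure. The hyperbolization procedure of \cite{DJ} yields such spaces. If $P$ is a closed connected oriented homology four-manifold, the link of each vertex is an oriented homology three-sphere, and we let $\Sigma(P)$ be the connected sum of all these links.

\begin{thm}\label{rigid}
Let $P$ and $P'$ be closed, connected, oriented, nonpositively curved homology four-manifolds. If there is an orientation-preserving homotopy equivalence $P\to P'$, then $\Sigma(P)$ and $\Sigma(P')$ are diffeomorphic as oriented manifolds.
\end{thm}

Thus the Casson invariant of $\Sigma(P)$, its Manolescu correction terms and its class in $\Theta$ are all invariants of the oriented homotopy type of $P$. That the links are visible in the fundamental group at infinity of the universal cover is due to Davis and Januszkiewicz \cite{DJ}, and the corresponding boundaries at infinity have been studied as trees of manifolds \cite{Fis}, \cite{Swi}. Each link appears there infinitely many times. What we add is a count of the summands, with their orientations, per orbit of the deck group. This count is what the next result needs; see Example \ref{count}.

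\begin{thm}\label{glue}
Let $M$ be a closed topological five-manifold, and let $N\subset M$ be a closed, locally flat, two-sided, orientable hypersurface, possibly disconnected. Suppose that $M\setminus N$ is homeomorphic to the interior of a compact homology five-manifold $Q$ whose boundary is nonpositively curved. Then $M$ is triangulable.
\end{thm}

No condition is imposed on the interior of $Q$, and the metrics on the two sides of $N$ need not be related.

There is a second standard source of non-triangulable five-manifolds, pointed out by Kronheimer (see \cite{ManL}). It is the mapping torus of an orientation-reversing homeomorphism of a four-manifold with non-zero Kirby--Siebenmann invariant. This construction has no nonpositively curved analogue either.

\begin{cor}\label{fiber}
Let $N$ be a closed connected orientable topological four-manifold which is homotopy equivalent to a closed nonpositively curved homology manifold.
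\begin{enumerate}
\item Every five-manifold which fibers over the circle with fiber $N$ is triangulable.
\item If $N$ has an orientation-reversing self-homotopy equivalence, then $\ks(N)=0$.
\end{enumerate}
\end{cor}

The corollary applies to the non-triangulable four-manifolds of \cite{DJ}, and the monodromy is arbitrary.

\vspace{0.3cm}
\textit{Organization of the paper.} Section \ref{review} collects the results from the literature that we use. In Section \ref{infinity} we describe the fundamental group at infinity in a way that is compatible with deck transformations. Theorem \ref{rigid} is proved in Section \ref{match}, and its consequences in Section \ref{triang}. Section \ref{examples} contains examples.

\section{A review of homology manifolds and triangulations}\label{review}

Let $K$ be a homology manifold. The links of its simplices of codimension four are homology three-spheres. Assigning to each dual four-cell the class of its boundary defines the Cohen--Sato--Sullivan class
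\[
c(K)\in H^4(K;\Theta).
\]
It is invariant under subdivision, under restriction to open subsets, and under product with $\R$. For a closed connected oriented homology four-manifold $P$ we have
\begin{equation}\label{eval}
\langle c(P),[P]\rangle=[\Sigma(P)]\in\Theta .
\end{equation}
Let $\mu:\Theta\to\Z/2$ be the Rokhlin homomorphism, which is onto. We use the following facts, from \cite{GS} and \cite{Mat}; see also the exposition in \cite{ManL}.

\begin{itemize}
\item[(A)] If $K$ is a topological manifold of dimension at least five, then $\mu_*c(K)=\ks(K)$.
\item[(B)] A closed topological manifold $M$ of dimension at least five is triangulable if and only if $\ks(M)$ lies in the image of $\mu_*:H^4(M;\Theta)\to H^4(M;\Z/2)$.
\end{itemize}

Now suppose that $P$ is nonpositively curved, and let $X$ be its universal cover, a $\mathrm{CAT}(0)$ space. Call a vertex $v$ of $X$ \textit{singular} if its link $L_v$ is not $S^3$. Fix a point $x$ which is not a singular vertex. Let $B_r$ and $S_r$ be the closed ball and the sphere of radius $r$ about $x$, and let $F_r$ be the finite set of singular vertices in $B_r$. Call $r$ \textit{regular} if $F_r$ is disjoint from $S_r$. The geometric input is the description of metric spheres in \cite[Section 3d]{DJ}, of which we need only the following consequence.

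\begin{itemize}
\item[(C)] For regular $r$, the sphere $S_r$ is connected, and $\pi_1(S_r)$ is isomorphic to the free product of the groups $\pi_1(L_v)$ for $v\in F_r$.
\end{itemize}

Finally, we use standard consequences of geometrization, for which \cite{AFW} is a reference. Fundamental groups of closed three-manifolds are residually finite. A prime homology sphere other than $S^3$ has a non-trivial, freely indecomposable fundamental group, and it is either aspherical or the Poincar\'e sphere. An isomorphism between the fundamental groups of two closed orientable aspherical three-manifolds is induced by a diffeomorphism.

For a closed oriented three-manifold $Y$, we also write $[Y]$ for the image of the fundamental class in $H_3(\pi_1(Y))$.

\begin{lemma}\label{prime}
Let $Y$ and $Y'$ be oriented prime homology spheres. If an isomorphism $\pi_1(Y)\to\pi_1(Y')$ takes $[Y]$ to $[Y']$, then $Y$ and $Y'$ are diffeomorphic as oriented manifolds.
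\end{lemma}

\begin{proof}
In the aspherical case, the diffeomorphism inducing the isomorphism has degree one. It remains to show that no automorphism of the binary icosahedral group acts as $-1$ on its third homology $\Z/120$. Up to an inner automorphism, an automorphism preserves a Sylow subgroup $Q_8$, and $H_3(Q_8)=\Z/8$ maps isomorphically onto the $2$-primary part of $\Z/120$. Every automorphism of $Q_8$ is conjugation by an element of $SU(2)$. It is therefore induced by an orientation-preserving diffeomorphism of $S^3/Q_8$, and acts trivially on $H_3(Q_8)$.
\end{proof}

\section{Punctured balls and the fundamental group at infinity}\label{infinity}

The isomorphism in (C) is built from the base point $x$, which deck transformations move. We replace it by one induced by an inclusion. Identify $L_v$ with a small metric sphere about $v$.

\begin{lemma}\label{wedge}
For regular $r$, the inclusion $\bigsqcup_{v\in F_r}L_v\to B_r\setminus F_r$ extends to a homotopy equivalence from the union of the $L_v$ and a tree meeting each of them in one point. The inclusion $B_r\setminus F_r\to X\setminus F_r$ is a homotopy equivalence.
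\end{lemma}

\begin{proof}
Contraction along the geodesics to $x$ deformation retracts $X\setminus F_r$ onto $B_r\setminus F_r$. In the same way, the homotopy type of $B_r\setminus F_r$ does not change as $r$ runs through an interval of regular values. For small $r$ this space is contractible.

Suppose that $v_1,\dots,v_k$ are the singular vertices at distance $t$ from $x$. Choose $\delta$ so small that the open $\delta$-balls $D_i$ about the $v_i$ are disjoint cones, containing neither $x$ nor any other singular vertex. Choose $\varepsilon<\delta$ so that $t$ is the only non-regular value in $[t-\varepsilon,t+\varepsilon]$. Write $B=B_{t+\varepsilon}$ and $F=F_{t+\varepsilon}$, and consider the closed sets
\[
Z_i=\{y\in B\mid v_i\in[x,y]\}.
\]
Every point of $Z_i$ is within $\varepsilon$ of $v_i$, so $Z_i\subset D_i$. The space $B\setminus F$ is covered by the open subsets
\[
A=B\setminus(F\cup Z_1\cup\dots\cup Z_k),\qquad A_i=(B\cap D_i)\setminus\{v_i\},
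\]
and the $A_i$ are pairwise disjoint.

Contraction toward $x$ deformation retracts $A$ onto $B_{t-\varepsilon}\setminus F_{t-\varepsilon}$. The set $B\cap D_i$ is convex and is a neighborhood of $v_i$, so contraction toward $v_i$ shows that $L_{v_i}\to A_i$ is a homotopy equivalence.

We claim that $A\cap A_i=(B\cap D_i)\setminus Z_i$ is contractible. Pick a point $x_i\neq v_i$ of $[x,v_i]\cap D_i$, and let $y\in A\cap A_i$. The geodesic $[x_i,y]$ stays in $B\cap D_i$. If it met $Z_i$, it would pass through $v_i$. Then $[x,v_i]\cup[v_i,y]$ would be a local geodesic, hence a geodesic, and $y$ would lie in $Z_i$. So $A\cap A_i$ is star-shaped about $x_i$, which proves the claim.

Up to homotopy, crossing the value $t$ therefore attaches each $L_{v_i}$ by an arc. The lemma follows by induction.
\end{proof}

The closed sets $U_r=\{y\in X\mid d(x,y)\geq r\}$ form a basis of neighborhoods of infinity.

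\begin{prop}\label{canon}
For regular $r$, the inclusion $U_r\to X\setminus F_r$ induces an isomorphism
\[
\pi_1(U_r)\cong\pi_1(X\setminus F_r)=\mathop{\ast}_{v\in F_r}\pi_1(L_v).
\]
\end{prop}

\begin{proof}
The description of the target is Lemma \ref{wedge}. As $U_r$ deformation retracts onto $S_r$, (C) says that the source is abstractly isomorphic to the target. This group is finitely generated and residually finite, hence Hopfian. It is therefore enough to prove surjectivity, and we may assume that $F_r$ is not empty.

Let $W$ be the complement in $X$ of small open balls about the points of $F_r$. It is an oriented homology four-manifold with boundary $\bigsqcup L_v$, and a deformation retract of $X\setminus F_r$. Let $C=W\cap B_r$. Since $B_r$ is compact and convex, and $C$ is a retract of its open subset $B_r\setminus F_r$, the space $C$ is a compact ANR. With local coefficients in $\Lambda=\Z[\pi_1(W)]$, Alexander--Lefschetz duality gives
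\[
H_1(W,W\setminus C;\Lambda)\cong H^3(C,\partial W;\Lambda).
\]
By Lemma \ref{wedge}, $C$ is obtained from $\partial W$, up to homotopy, by adding cells of dimension at most one. So the right-hand side vanishes. The preimage of $W\setminus C=X\setminus B_r$ in the universal cover of $W$ is therefore connected, and $\pi_1(X\setminus B_r)\to\pi_1(W)$ is onto. This map factors through $\pi_1(U_r)$.
\end{proof}

\section{Matching the prime summands}\label{match}

Fix a prime decomposition of each link in $P$, with no $S^3$ summands, and lift these decompositions to $X$. Let $\Sm$ be the set of all the summands of all the links in $X$. The group $\pi_1(P)$ acts on $\Sm$, and the orbits correspond to the prime summands of $\Sigma(P)$, counted with multiplicity. For $s\in\Sm$, let $Y_s$ be the corresponding oriented homology sphere, and let $G_s=\pi_1(Y_s)$. Let $\Sm_r$ consist of the summands at the vertices in $F_r$.

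From now on all radii are regular, and all homomorphisms of fundamental groups are taken up to conjugation. Proposition \ref{canon} identifies
\[
\Gamma_r:=\pi_1(U_r)=\mathop{\ast}_{s\in\Sm_r}G_s .
\]
For $r<r'$, the inclusion $U_{r'}\to U_r$ is compatible with the inclusion $X\setminus F_{r'}\to X\setminus F_r$. Hence the \textit{bonding map} $\Gamma_{r'}\to\Gamma_r$ kills the factors $G_s$ with $s\notin\Sm_r$, and restricts to a conjugate of the identity on each of the others.

Let $X'$ be the universal cover of $P'$, with the same notation primed. A proper map $f:X\to X'$ induces a homomorphism $f_{ab}:\Gamma_a\to\Gamma'_b$ whenever $f(U_a)\subset U'_b$. These homomorphisms commute with the bonding maps.

\begin{lemma}\label{bij}
Let $f:X\to X'$ be a proper homotopy equivalence. There is a unique bijection $\theta_f:\Sm\to\Sm'$ with the following property. For each $s\in\Sm_a$, the map $f_{ab}$ takes $G_s$ isomorphically onto a conjugate of $G'_{\theta_f(s)}$ if $\theta_f(s)\in\Sm'_b$, and kills $G_s$ otherwise. Moreover:
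\begin{enumerate}
\item $\theta_f$ is compatible with composition;
\item for a deck transformation $\gamma$ we have $\theta_\gamma(s)=\gamma s$;
\item if $f$ preserves orientation, the isomorphism $G_s\to G'_{\theta_f(s)}$ takes $[Y_s]$ to $[Y'_{\theta_f(s)}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a proper homotopy inverse of $f$. Given $s$, choose $r$ with $s\in\Sm_r$, and then $b$ with $g(U'_b)\subset U_r$. For all large $a$ we have $f(U_a)\subset U'_b$, and a proper homotopy from $gf$ to the identity keeps $U_a$ inside $U_r$. Then $g_{br}f_{ab}$ is the bonding map, so $f_{ab}$ is injective on $G_s$.

The group $G_s$ is freely indecomposable, non-trivial and perfect. By the Kurosh subgroup theorem, its image lies in a conjugate of exactly one factor $G'_t$. The index $t$ does not change when $a$ increases, because the bonding maps are the identity on $G_s$. It does not change when $b$ increases, because the image at the old level is the projection of the image at the new one, and is non-trivial. Set $\theta_f(s)=t$, and define $\theta_g$ in the same way.

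Now take $r$, $b$ and $a$ large, in this order. Then $f_{ab}$ maps $G_s$ injectively into a conjugate of $G'_t$, and $g_{br}$ maps $G'_t$ injectively into a conjugate of $G_{\theta_g(t)}$. The composite takes $G_s$ onto a conjugate of $G_s$. Distinct conjugates of factors intersect trivially, so $\theta_g(t)=s$ and both injections are isomorphisms. By symmetry, $\theta_f$ and $\theta_g$ are inverse bijections. This proves the stated property for large $b$ and $a$. For the other values it follows by composing with bonding maps. The property determines $\theta_f$, and it implies (1).

For (2), choose $a$ so large that $\gamma U_a\subset U_b$ and $\gamma F_a\supset F_b$. Under Proposition \ref{canon}, the map $\gamma_{ab}$ is induced by
\[
\gamma: X\setminus F_a\longrightarrow X\setminus F_b ,
\]
which carries $L_v$ to $L_{\gamma v}$ respecting the chosen decompositions.

For (3), the orientation of $X$ determines a class in $H_4(X,U_r)$. Let $o_r\in H_3(U_r)$ be its boundary. The image of $o_r$ in $H_3(X\setminus F_r)$ is the sum of the fundamental classes of the links, oriented as the boundaries of their cones. So its image in
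\[
H_3(\Gamma_r)=\bigoplus_{s\in\Sm_r}H_3(G_s)
\]
is $\sum_s[Y_s]$. As $f$ is proper of degree one, $f_*o_a=o'_b$. By the property just proved, the only summand of $H_3(\Gamma_a)$ which contributes to $H_3(G'_{\theta_f(s)})$ is $H_3(G_s)$. Comparing these components gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Lift the homotopy equivalence to $f:X\to X'$, and let $\varphi:\pi_1(P)\to\pi_1(P')$ be the isomorphism with $f\gamma=\varphi(\gamma)f$. Since $P$ and $P'$ are compact, $f$ is a proper homotopy equivalence, and it preserves orientation. By (1) and (2) of Lemma \ref{bij},
\[
\theta_f(\gamma s)=\varphi(\gamma)\,\theta_f(s).
\]
Hence $\theta_f$ descends to a bijection between the finite sets of orbits, that is, between the prime summands of $\Sigma(P)$ and those of $\Sigma(P')$. By (3) and Lemma \ref{prime}, corresponding summands are diffeomorphic as oriented manifolds.
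\end{proof}

\section{Triangulating across a hypersurface}\label{triang}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $c\in H^4(M\setminus N;\Theta)$ be the class of the triangulation of the interior of $Q$. We first extend $c$ over $M$.

Fix a bicollar $N\times(-1,1)$, and let $N_0$ be a component of $N$, with an orientation. Each side of $N_0$ is an end of $M\setminus N$, so it corresponds to a component $P^\pm$ of $\partial Q$. This end has two bases of neighborhoods, one made of collars on $N_0$ and one of collars on $P^\pm$. Nesting them alternately, we obtain homotopy equivalences $N_0\simeq P^\pm$ compatible with the inclusions into $M\setminus N$. Orient $P^\pm$ by these equivalences. By \eqref{eval}, the values of $c$ on the two pushoffs of $N_0$ are $[\Sigma(P^+)]$ and $[\Sigma(P^-)]$. They are equal by Theorem \ref{rigid}.

Since $H^4(N_0;\Theta)=\Theta$, there is a class on $N\times(-1,1)$ which agrees with $c$ on both sides of $N$. The Mayer--Vietoris sequence then gives $\bar c\in H^4(M;\Theta)$ restricting to $c$.

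By (A), the difference $\ks(M)-\mu_*\bar c$ vanishes on $M\setminus N$, so it comes from $H^4(M,M\setminus N;\Z/2)$. As $N$ is two-sided and orientable, for every abelian group $A$ there are natural isomorphisms
\[
H^4(M,M\setminus N;A)\cong H^3(N;A)\cong H_1(N;\Z)\otimes A .
\]
Because $\mu$ is onto, the difference lifts to $H^4(M,M\setminus N;\Theta)$. Therefore $\ks(M)$ lies in the image of $\mu_*$, and $M$ is triangulable by (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{fiber}]
Let $P$ be a closed nonpositively curved homology manifold homotopy equivalent to $N$. By the double suspension theorem \cite{Can}, $P\times S^1$ is a topological manifold. Its fundamental group is $\mathrm{CAT}(0)$, so by \cite{BL} the homotopy equivalence $N\times S^1\to P\times S^1$ is homotopic to a homeomorphism. Passing to infinite cyclic covers, we get
\[
N\times\R\cong P\times\R .
\]
For (1), the complement of a fiber is then homeomorphic to the interior of $P\times[0,1]$, and Theorem \ref{glue} applies.

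For (2), the same homeomorphism, together with (A) and \eqref{eval}, shows that $\ks(N)=\mu(\Sigma(P))$. By Theorem \ref{rigid}, $\Sigma(P)$ has an orientation-reversing diffeomorphism. Its Casson invariant is therefore zero, and so is its Rokhlin invariant \cite{AM}.
\end{proof}

\section{Some examples}\label{examples}

Every oriented homology sphere $Y$ occurs as $\Sigma(P)$. Choose a smooth oriented four-manifold bounded by $Y$, cone off the boundary, and hyperbolize, as is done for the $E_8$-plumbing in \cite[Section 5a]{DJ}. The result is a closed nonpositively curved homology manifold $P_Y$ with one singular point. Replacing the cone by a contractible topological manifold \cite{Fre} gives a closed aspherical manifold $N_Y$ with $\ks(N_Y)=\mu(Y)$.

\begin{example}\label{count}
Let $Y_0$ be the Poincar\'e sphere, and let $Y=Y_0\#Y_0\#\overline{Y}_0$. The fundamental group at infinity of the universal cover of $P_Y$ has countably many factors of each orientation, so the list of oriented factors is unchanged when the orientation is reversed. The count of orbits is not, and by Theorem \ref{rigid} the manifold $N_Y$ has no orientation-reversing self-homotopy equivalence. Similarly, the connected sums of $k$ copies of $Y_0$, for $k\geq1$, give pairwise distinct homotopy types with the same list of factors at infinity.
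\end{example}

\begin{example}
Theorem \ref{rigid} fails if one of the two spaces is only assumed to be aspherical. Let $Y\neq S^3$ be the boundary of a smooth compact contractible manifold \cite{Maz}. Using that manifold to replace the cone, we can take $N_Y$ to be smooth. It is homotopy equivalent to $P_Y$, and all the links of a smooth triangulation are three-spheres.
\end{example}

In the last example $\Sigma$ changes, but its homology cobordism class does not, and the proof of Theorem \ref{glue} uses only this class. So a positive answer to the following question would extend that theorem to all aspherical boundaries. A negative answer is necessary for the method of \cite{DFL} to work in dimension five along an orientable hypersurface.

\begin{question}
Is $[\Sigma(P)]\in\Theta$ an invariant of the oriented homotopy type of a closed aspherical homology four-manifold $P$?
\end{question}

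\end{document}
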